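\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}[1]{[\![#1]\!]}

\title{\large\bf Uniqueness and genealogies for $\Lambda$-Fleming-Viot models\\ with state-dependent reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The martingale problem for a generalized Fleming-Viot process is shown to be well posed when the rates of reproduction depend both on the types of the individuals and on the current state of the whole population. The models combine pairwise resampling, multiple-merger events governed by an arbitrary measure $\Lambda$, mutation, and density-dependent selection, on a compact finite-dimensional type space. The reproduction rates are assumed to be strictly positive and Lipschitz for a Wasserstein-type distance. In contrast to the work of Dawson and March on the pairwise case, they need not be close to constant. Mutation need not have any smoothing effect.

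As a consequence, the corresponding individual based models converge, and so do the genealogies of samples. An example shows that continuity of the rates is not sufficient for uniqueness. The proof couples two lookdown constructions. Their lowest $n$ levels are made to agree by a change of measure, and this is shown to hold the two populations within distance $O(1/n)$ of each other.

\medskip
\noindent{\bf MSC 2020 Subject Classification:} Primary: 60J25, 60J68, 92D15. Secondary: 60F05, 60G57, 60J90, 92D25.
\end{abstract}

\section{Introduction}

\subsection{Background}

The speed at which a population loses variation by chance depends on its ecology. The variance in offspring number can differ between genotypes \cite{Gil74,Tay09} and respond to crowding. So can the frequency of the events in which one family replaces a sizeable part of the population. A model that joins ecology to genetics should therefore allow the strength of genetic drift, and the sizes of the mergers in the genealogy, to depend on the state of the population.

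Etheridge and Kurtz \cite{EK19} assemble population models from components, each of which comes with a lookdown construction that records the genealogy. At the end of their Section 4.2 they observe that the parameters could be made functions of the current state. They also explain that uniqueness for the assembled generator has to be established separately. Without it, the individual based models are only known to have subsequential limits. The same obstacle is recorded for a class of density-dependent models in \cite{EKLRT24}.

When the state enters only through selection, uniqueness for measure-valued diffusions follows from Dawson's Girsanov theorem \cite{Daw78}. When it enters through the motion, it follows from the stochastic equations of Perkins \cite{Per02} or of Donnelly and Kurtz \cite{DK99}. These methods do not reach the rate of resampling. Different rates give mutually singular laws, and the usual moment duality breaks down. Dawson and March \cite{DM95} obtained uniqueness for Fleming-Viot diffusions whose sampling rate is a sufficiently small perturbation of a constant, in a strong norm. For diffusions with finitely many types there is an analytic theory that needs no smallness \cite{ABBP02,BP03,EM13}, and for two types one can include multiple mergers by means of one-dimensional stochastic equations \cite{DL12}. The parallel question for branching populations is posed in \cite[Section V.5]{Per02}; see \cite{JXY21,LXY26} for results on the line. We know of no earlier general uniqueness theorem with a continuum of types and state-dependent multiple mergers of infinite variation.

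Our main result, Theorem \ref{main}, gives well-posedness for Lipschitz rates with no smallness assumption. It covers the diffusions considered by Dawson and March, and it covers every multiple-merger mechanism $\Lambda$, including the Beta and Bolthausen-Sznitman mechanisms. An individual's chance of taking part in an event may depend on its type, and the size of the population may be regulated by competition. Theorem \ref{conv} deduces convergence of the individual based models and of their genealogies. Theorem \ref{counter} shows that some quantitative continuity is necessary, even with Brownian mutation and a rate between $1$ and $2$.

\subsection{Approach}

The idea is most easily seen for pairwise resampling at a rate $r(\Xi)$, where $\Xi$ is the current distribution of types. In the construction of \cite{DK96}, individuals occupy levels $1,2,\ldots$, each level copies each lower level at rate $r(\Xi)$, and $\Xi$ is the limit of the empirical measures. Couple two such systems whose type distributions are a distance $\delta$ apart. Disagreements appear at level $j$ at a rate of order $j\delta$. This is unbounded in $j$, so Gronwall's inequality is of no use.

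Suppose that we force the lowest $n$ levels to agree, by changing the rates of the events that affect them. There are of order $n^2$ such events per unit time, so the cost in relative entropy is of order $n^2\delta^2$. We need $\delta=O(1/n)$, which is much smaller than the sampling error of $n$ individuals.

To see why this should hold, group the higher levels into blocks of size $2^kn$. A lineage in block $k$ reaches the lowest $n$ levels after about $k$ steps, so a fraction of order $k\delta$ of that block disagrees. To leading order these disagreements are unbiased, because in each system resampling draws a block towards the block beneath it, whatever the rate. Passing to block $k$ should therefore add only $(k\delta/2^kn)^{1/2}$ to the distance between the empirical measures. Summing over $k$ gives
\[\delta\lesssim\sqrt{\delta/n},\qquad\text{that is,}\qquad\delta\lesssim 1/n.\]

Three further devices are needed for the proof. For a general $\Lambda$, the blocks are chosen so that the rate of looking down doubles from each block to the next. When reproduction depends on type, a level by level coupling can amplify disagreements, so we couple the unmatched individuals of a block as a group. Finally, the entropy that we obtain is bounded but need not be small. This is enough, because an extreme solution of a martingale problem admits no other solution with a bounded density.

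The lookdown constructions are variants of those in \cite{DK96,DK99,EK19}. Forcing finitely many coordinates by a change of measure and letting the others contract is the method of asymptotic coupling \cite{EMS01,Hai02}, and couplings of this kind were used to prove weak uniqueness in \cite{KS20}. The theory of extreme solutions goes back to \cite{JY77}.

\subsection{Structure of paper}

Notation is fixed in \S\ref{notation}. The components of the model are introduced in \S\ref{components}, which ends with the main theorems. In \S\ref{lookdown} we attach a lookdown construction to an arbitrary solution. The coupling and the estimate $\delta=O(1/n)$ occupy \S\ref{coupling}, and the theorems are proved in \S\ref{proofs}. Examples, including the failure of uniqueness for a continuous rate, are in \S\ref{examples}. The Appendix contains an estimate for semimartingales and the form of the Markov mapping theorem that we use.

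\section{Notation}\label{notation}

Types lie in a compact metric space $(E,\rho)$, and may include a spatial location. Let $\M$ be the space of finite measures on $E$, and write $\mu(f)=\int f\,d\mu$. For a function $f$ and a signed measure $v$, set
\[\|f\|_L=\|f\|_\infty+\operatorname{Lip}(f),\qquad \|v\|=\sup\{v(f):\|f\|_L\le1\}.\]
This norm metrizes weak convergence on $\M$. The total variation norm is $\|v\|_{TV}$. Mutation and motion are described by an operator $B$.

\begin{condition}\label{typecnd}
The domain $\D\subset C(E)$ of $B$ is an algebra containing the constants, and the closure of $B$ generates a conservative Feller semigroup. There are $C<\infty$ and $p\ge1$ such that for each $\epsilon\in(0,1]$ there is a partition of unity $\chi_1,\ldots,\chi_d\in\D$, $\chi_j\geq 0$, with supports of diameter at most $\epsilon$ and
\begin{equation}\label{pu}
\sum_{j=1}^d\big(1+\|\chi_j\|_L+\|B\chi_j\|_\infty+\|B(\chi_j^2)\|_\infty\big)\le C\epsilon^{-p}.
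\end{equation}
\end{condition}

The condition holds for L\'evy processes and for possibly degenerate diffusions with smooth coefficients on a torus. It holds for bounded Feller jump generators, including $B=0$, on compact subsets of Euclidean space. It is preserved if $\rho$ is replaced by $\rho^a$, $0<a<1$, so Lipschitz continuity in the type variable can always be relaxed to H\"older continuity.

Given such a partition, choose $y_j$ in the support of $\chi_j$ and write $\vec v=(v(\chi_j))_{j\le d}$. Then
\begin{equation}\label{disc}
\Big|v(f)-\sum_jf(y_j)v(\chi_j)\Big|\le\epsilon\|f\|_L\|v\|_{TV},\qquad \|v\|\le|\vec v|_1+\epsilon\|v\|_{TV}.
\end{equation}

Add an isolated cemetery point $\partial$ to obtain $E_\partial$. If $\mu(1)\le1$, put $\hat\mu=\mu+(1-\mu(1))\delta_\partial$. Empirical measures will always be restricted to $E$. Let $Y$ be the empirical measure of $w$ independent samples from $\hat\mu$, and let $\gamma=1/(9p)$. For all large $w$, uniformly in $\mu$,
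\begin{equation}\label{sample}
\PP\{\|Y-\mu\|>w^{-\gamma}\}\le e^{-\sqrt w}.
\end{equation}
To see this, use (\ref{disc}) with $\epsilon=w^{-1/(8p)}$, and note that by Hoeffding's inequality each $|(Y-\mu)(\chi_j)|$ exceeds $w^{-1/4}$ with probability at most $2e^{-2\sqrt w}$.

A \emph{polynomial} is an element of the algebra generated by the constants and the maps $\mu\mapsto\mu(f)$, $f\in\D$. Its derivatives in the directions $\delta_x$ and $\delta_y$ are denoted by $F'(\mu;x)$ and $F''(\mu;x,y)$. The \emph{drift} of a semimartingale is the time derivative of its predictable finite variation part. Its \emph{variance rate} is the time derivative of the predictable quadratic variation of its martingale part, summed over coordinates.

\section{Components of the generator}\label{components}

We describe each component first for a population of individuals of mass $1/N$, and then give its limiting generator. The rates depend on a measure $\theta$, which will eventually be the current state.

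\subsection{Mutation, growth and selection}

Types change independently according to $B$. An individual of type $x$ produces a copy of itself at rate $b(x,\theta)^+$ and dies at rate $b(x,\theta)^-$. The limiting generator is
\[L^\theta_{mg}F(\mu)=\int_E\big(BF'(\mu;\cdot)(x)+b(x,\theta)F'(\mu;x)\big)\mu(dx).\]

\subsection{Pairwise replacement}

Each pair of individuals, of types $x$ and $y$, interacts at rate $r(x,y,\theta)=r(y,x,\theta)$. One of the two, chosen by a fair coin, is replaced by a copy of the other. This gives
\[L^\theta_{pr}F(\mu)=\frac12\iint r(x,y,\theta)\big(F''(\mu;x,x)-F''(\mu;x,y)\big)\mu(dx)\mu(dy).\]

\subsection{Event based replacement}

Let $\nu$ be a $\sigma$-finite measure on a space $\mathbb U$, and let $h_z(x)\in[0,1]$ be jointly measurable. Events of kind $z$ occur at rate $\kappa(z,\theta)\nu(dz)$. Individuals participate independently, one of type $x$ with probability $h_z(x)$. A parent is chosen uniformly from the participants, and the other participants are replaced by copies of it. This gives
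\[L^\theta_{ev}F(\mu)=\int_{\mathbb U}\kappa(z,\theta)\int_E\Big(F\big((1-h_z)\mu+\mu(h_z)\delta_x\big)-F(\mu)\Big)\frac{h_z(x)\mu(dx)}{\mu(h_z)}\,\nu(dz),\]
with $L^\theta_{ev}F(0)=0$. Put $\zeta_z=\|h_z\|_\infty$. The jump has mean zero, so the inner integral is $O(\zeta_z^2)$.

\subsection{The combined model}

Set $L^\theta=L^\theta_{mg}+L^\theta_{pr}+L^\theta_{ev}$ and
\[LF(\mu)=L^\mu F(\mu).\]

\begin{condition}\label{ratecnd}
There are $0<c\le C<\infty$ such that the following hold for all $x\in E$, $z\in\mathbb U$ and $\theta,\theta'\in\M$.
\begin{itemize}
\item[a)] $\|b(\cdot,\theta)\|_L+\|r(x,\cdot,\theta)\|_L+\kappa(z,\theta)\le C$, and
\[\|b(\cdot,\theta)-b(\cdot,\theta')\|_L+\|r(x,\cdot,\theta)-r(x,\cdot,\theta')\|_L+|\kappa(z,\theta)-\kappa(z,\theta')|\le C\|\theta-\theta'\|.\]
\item[b)] $\kappa\ge c$, and either $r\equiv0$ or $r\ge c$.
\item[c)] $h_z\ge c\zeta_z>0$, $\|h_z\|_L\le C\zeta_z$, and $\int\zeta_z^2\,\nu(dz)<\infty$. (We allow $\nu=0$.)
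\end{itemize}
\end{condition}

A \emph{solution} is a c\`adl\`ag $\M$-valued process $\Xi$ such that $F(\Xi_t)-\int_0^tLF(\Xi_s)ds$ is a local martingale for every polynomial $F$. Taking $F(\mu)=\mu(1)$ and its square shows that
\begin{equation}\label{mass}
\frac d{dt}\Xi_t(1)=\Xi_t\big(b(\cdot,\Xi_t)\big).
\end{equation}
For a given initial state, the total mass therefore obeys deterministic exponential bounds, and these local martingales are martingales.

\begin{theorem}\label{main}
Assume Conditions \ref{typecnd} and \ref{ratecnd}. For every $\mu_0\in\M$ there is a solution with $\Xi_0=\mu_0$, and its distribution is unique.
\end{theorem}

Let $\Xi^N$ be the individual based model that combines the three components, with $\theta$ equal to the current state $\Xi^N_t$.

\begin{theorem}\label{conv}
Assume Conditions \ref{typecnd} and \ref{ratecnd}, and let $\Xi^N_0\to\mu_0\ne0$.
\begin{itemize}
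\item[a)] $\Xi^N$ converges in distribution in the Skorohod topology to the solution started from $\mu_0$.
\item[b)] Fix $0\le s_1<\cdots<s_m\le t$, and sample $q$ individuals uniformly at time $t$. For each $j$, record the types of their ancestors at time $s_j$ and the partition of the sample by common ancestor at that time. These records converge jointly in distribution, and the limit depends only on $\mu_0$ and the coefficients of the model.
\end{itemize}
\end{theorem}

\begin{remark}\label{prob}
Models of constant size are included. Suppose that the coefficients are given for probability measures $\theta$, with $\theta(b(\cdot,\theta))=0$. Extend them by composing with the Lipschitz map $\theta\mapsto(\theta+(1-\theta(1))^+\delta_{x_0})/(1\vee\theta(1))$. The right side of (\ref{mass}) is then $O(|\Xi_t(1)-1|)$, so a solution started from a probability measure remains one.
\end{remark}

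\begin{remark}
The operator $B$ and the profiles $h_z$ do not depend on the state, although the distribution of the sizes and shapes of the events does, through $\kappa$. We do not treat rates that vanish in part of the type space, or populations of infinite mass, and we do not claim pathwise uniqueness.
\end{remark}

\section{A lookdown construction in blocks}\label{lookdown}

Fix $T<\infty$ and $\mu_0\ne0$. From now on, $c$ and $C$ are positive constants that depend only on the model, $\mu_0$ and $T$, and may change from line to line.

We first replace $\Xi_t$ by $e^{-(1+\|b\|_\infty)t}\,\Xi_t/\mu_0(1)$. The replacement generators are invariant under scaling of the mass, so the new process solves a problem of the same form. Its coefficients are bounded and continuous in time, and they satisfy Condition \ref{ratecnd} uniformly on $[0,T]$. We treat time as an additional coordinate of the state and omit it from the notation. For the proof of uniqueness we may thus assume that
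\[b\le-1,\qquad \mu_0(1)=1,\qquad \Xi_t(1)\le1.\]

\subsection{Averaging}

Divide the \emph{sites} $1,\ldots,N$ into consecutive blocks $I_0,\ldots,I_K$. A configuration is a point $x\in E_\partial^N$, and site $i$ is \emph{living} if $x_i\ne\partial$. Let $A^\theta$ be the generator of the following dynamics, in which only living sites take part.
\begin{itemize}
\item Sites mutate independently according to $B$, and site $i$ dies at rate $-b(x_i,\theta)$.
\item For distinct $i\in I_l$ and $j\in I_k$, site $j$ is overwritten with the type of its \emph{parent} $i$ at rate $r(x_i,x_j,\theta)$ if $l<k$, and at half that rate if $l=k$.
\item At rate $\kappa(z,\theta)\nu(dz)$, sites participate independently with probabilities $h_z(x_i)$. The parent is chosen uniformly among the participants in the lowest block that has any. The other participants are overwritten with its type.
\end{itemize}
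The domain is spanned by the products $\prod_ig_i(x_i)$ with $g_i|_E\in\D$. By a \emph{transition} we mean a death, a pairwise replacement, or an event with at least two participants, specified by the sites involved and the parent. There are finitely many transitions $e$, and their rates $a_e(\theta,x)$ are bounded and continuous. Write $\alpha f(\mu)=\int f\,d\hat\mu^{\otimes N}$.

\begin{lemma}\label{aver}
For every choice of blocks, $\alpha A^\theta f=L^\theta\alpha f$.
\end{lemma}

\begin{proof}
Take $f=\prod_i g_i(x_i)$, so that $\alpha f(\mu)=\prod_i\hat\mu(g_i)$. The mutation and death terms agree by the product rule. If $j$ copies $i$ at rate $r$, the contribution to $\alpha A^\theta f$ is $\prod_{l\ne i,j}\hat\mu(g_l)$ times
\[\iint r(x,y,\theta)g_i(x)\big(g_j(x)-g_j(y)\big)\mu(dx)\mu(dy).\]
This is symmetric in $i$ and $j$, and it is the contribution of the pair $\{i,j\}$ to $L^\theta_{pr}\alpha f$.

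At an event, given the set of participants, their types are independent with distribution $h_z\mu/\mu(h_z)$. The type $x^*$ of the parent therefore has this distribution, independently of that set and of the types of the other sites. (If there is no participant, sample $x^*$ separately.) Given $x^*$, the types after the event are independent with distribution $(1-h_z)\hat\mu+\mu(h_z)\delta_{x^*}$, where $h_z(\partial)=0$. This gives $L^\theta_{ev}$.
\end{proof}

\begin{lemma}\label{oneblock}
Consider a single block of $n$ sites, with empirical measure $Y$. For $F(\mu)=\prod_{j\le q}\mu(f_j)$, put $f_j(\partial)=0$ and $F_n(x)=n^{-q}\sum\prod_jf_j(x_{i_j})$, the sum being over distinct $i_1,\ldots,i_q$. Then, uniformly in $x$ and $\theta$,
\[|F_n(x)-F(Y)|+|A^\theta F_n(x)-L^\theta F(Y)|=O(1/n).\]
\end{lemma}

\begin{proof}
Let $g$ be the result of applying the generator for a block of $q$ sites to $f_1\otimes\cdots\otimes f_q$. The functions $A^\theta F_n$ and $n^{-q}\sum g(x_{i_1},\ldots,x_{i_q})$ are symmetric, and by Lemma \ref{aver} they have the same integral against every $\hat\mu^{\otimes n}$. By polarization they are equal. Allowing repeated indices changes each sum by $O(1/n)$, and $\alpha g(Y)=L^\theta F(Y)$.
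\end{proof}

\subsection{Lifting a solution}

\begin{lemma}\label{lift}
Fix a solution and a choice of blocks. On some filtered probability space there are a copy $\Xi$ of the solution and an $E_\partial^N$-valued process $X$ with the following properties.
\begin{itemize}
\item[a)] Given $(\Xi_s)_{s\le t}$, the distribution of $X(t)$ is $\hat\Xi_t^{\otimes N}$.
\item[b)] Transition $e$ occurs at the jumps of a counting process $N_e$ with intensity $a_e(\Xi_t,X(t))$. Between transitions the living sites mutate independently.
\end{itemize}
\end{lemma}

\begin{proof}
Add a top block of $q$ further sites. For $f$ in the domain of the enlarged generator and $\mu(1)\le1$, put
\[F(\mu,x)=\int f(x,y)\hat\mu^{\otimes q}(dy),\qquad \mathcal AF(\mu,x)=\int A^\mu f(x,y)\hat\mu^{\otimes q}(dy).\]
As $q$ varies, the functions $F$ form a dense algebra, and each $\mathcal AF$ is continuous. The calculation in Lemma \ref{aver} identifies $\mathcal A$ as follows. The configuration $x$ evolves by $A^\mu$. The measure $\mu$ evolves by $L^\mu_{mg}+L^\mu_{pr}$, with the additional drift
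\[\sum_{i\text{ living}}\int r(x_i,y,\mu)(\delta_{x_i}-\delta_y)\mu(dy).\]
At an event, $\mu$ jumps to $(1-h_z)\mu+\mu(h_z)\delta_{x^*}$. Here $x^*$ is the type of the parent among the $N$ sites, or is sampled from $h_z\mu/\mu(h_z)$ if none of them participates.

In particular, $\mathcal AF$ is determined by $F$, and $\mathcal A$ satisfies the positive maximum principle. Indeed, at a maximum the mutation and jump terms are nonpositive, and the drifts point into the state space. The second order term is nonpositive because mass can be moved in either direction between neighbourhoods of any two points in the support of $\mu$.

As in \cite[Appendix A.3]{EK19}, add for each $e$ a coordinate $\Theta_e\in\{-1,1\}$ that changes sign whenever $e$ occurs. Average over $x\sim\hat\mu^{\otimes N}$ and independent uniform signs. By Lemma \ref{aver} for $N+q$ sites, this averaging carries $\mathcal A$ to $L$. Theorem \ref{mmt} now gives the required process, with $N_e$ counting the sign changes of $\Theta_e$.
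\end{proof}

\section{Coupling two constructions}\label{coupling}

A site that has $u$ sites beneath it looks down at a rate of order
\[\lambda(u)=u\one_{\{r\not\equiv0\}}+\int\zeta_z(1\wedge\zeta_zu)\,\nu(dz).\]
In this section we assume that $\lambda(u)\to\infty$ as $u\to\infty$. The bounded case is much simpler, and is treated in \S\ref{dust}.

\subsection{Choice of blocks}

Let $n$ be large. Put $n_0=n$, and let $n_k$ be the least integer with $\lambda(n_k)\ge2\lambda(n_{k-1})$. Set $I_0=\{1,\ldots,n\}$, $I_k=\{n_{k-1}+1,\ldots,n_k\}$, $w_k=|I_k|$ and $\lambda_k=\lambda(n_k)$. Since $\lambda(u)/u$ is nonincreasing, $n_k\ge2n_{k-1}$ and
\begin{equation}\label{blocks}
2\lambda_{k-1}\le\lambda_k\le4\lambda_{k-1},\qquad w_k\ge n_k/2\ge2^{k-1}n,\qquad \lambda_k/w_k\le2\lambda_0/n .
\end{equation}
Take $K=\lceil\gamma^{-1}\log_2n\rceil$ and $N=n_K$. Then $w_K^{-\gamma}\le1/n$ and $\lambda_K\le n^C$.

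Let $(\Xi,X)$ be given by Lemma \ref{lift}, under a probability measure $\PP$, and let $Y_k$ be the empirical measure of $X$ in $I_k$. We shall construct a second configuration $X'$ with $X'(0)=X(0)$. Primed quantities refer to $X'$, and we put
\[\Xi'=Y_K'.\]
Call a transition \emph{major} if it kills or overwrites a site of $I_0$, and \emph{minor} otherwise. We first describe joint dynamics in which all rates of $X'$, and the major rates of $X$, are evaluated at $\Xi'$, while the minor rates of $X$ are evaluated at $\Xi$. We then realize these dynamics by a change of measure.

\subsection{The joint dynamics}\label{joint}

Some living sites of $X$ are \emph{matched}, one to one, with sites of $X'$ of the same type in the same block. Initially every site is matched. Matched sites mutate together, and mutation is otherwise independent. A pair is dissolved when either member is killed or overwritten. If the two systems reproduce simultaneously and the two parents form a matched pair, then in each block as many of the overwritten sites as possible are matched anew. No other pairs are formed.

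To \emph{couple} a group of transitions of $X$ with a group of transitions of $X'$ means that the groups fire together at the smaller of their total rates, and the faster group fires alone at the remaining rate. When a group fires, one of its transitions is chosen in proportion to its rate.

\emph{Deaths.} Couple the deaths of the two members of each matched pair. Unmatched sites die independently.

\emph{Pairwise replacement.} Fix the block of the parent and the block of the overwritten site. Couple the following with their counterparts in $X'$:
\begin{itemize}
\item[(i)] each transition in which both sites are matched;
\item[(ii)] for each matched parent, the group of transitions in which it overwrites an unmatched site;
\item[(iii)] for each matched site, the group of transitions in which it is overwritten by an unmatched parent.
\end{itemize}
Transitions between two unmatched sites occur independently in the two systems.

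\emph{Events.} Fix $z$, and write $h=h_z$, $\zeta=\zeta_z$. Suppose first that $\zeta\le1/2$. Let a living site of type $x$ receive \emph{hits} at \emph{ranks} $s\in[0,1]$ according to a Poisson process of intensity
\[h^s(x)=\frac{h(x)}{1-sh(x)}.\]
The site is hit with probability $h(x)$, and the rank of its first hit is then uniform. Order the hits by block, and within a block by rank. The sites that are hit, and the site that receives the first hit, then have the correct joint distribution for the participants and the parent.

Matched sites share their hits. In each block and at each rank, couple the group of hits on unmatched sites of $X$ with the corresponding group for $X'$. A hit that occurs in only one system is \emph{solitary}. If $\zeta>1/2$, instead give each participant a single hit of uniform rank. Participation and rank are then shared by matched sites and are otherwise independent, and we call every hit on an unmatched site solitary. Write $\PP_z$ and $\EE_z$ for the joint distribution of the hits and its expectation. The \emph{first hit} means the first in the two systems together.

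Outcomes with at least two participants in $I_0$ are major, and are applied to both systems at rate $\kappa(z,\Xi')\nu(dz)$. Other outcomes are applied to both systems at rate $(\kappa(z,\Xi)\wedge\kappa(z,\Xi'))\nu(dz)$, and to the faster system alone at the remaining rate. We call these last events \emph{one-sided}.

Major transitions have the same rates in the two systems. Hence the living sites of $I_0$ remain matched, and
\begin{equation}\label{pinned}
Y_0=Y_0'\quad\text{at all times.}
\end{equation}

These rules give a finite table of rates for pairs of transitions, in which either entry may be empty. Using additional independent randomness, construct $X'$ under $\PP$ as follows. When $N_e$ jumps, draw the response of $X'$ from the table, conditionally on $e$. Run the transitions that involve $X'$ alone at their tabulated rates. For major $e$, put $\varphi_e=a_e(\Xi',X)/a_e(\Xi,X)$, with $0/0=1$. By Condition \ref{ratecnd},
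\begin{equation}\label{ratio}
c\le\varphi_e\le C,\qquad|\varphi_e-1|\le C\|\Xi-\Xi'\|,\qquad\sum_{e\text{ major}}a_e\le Cn^2.
\end{equation}
Let $Z$ be the stochastic exponential of $\sum_{e\text{ major}}\int(\varphi_e(t-)-1)(dN_e-a_e\,dt)$, where $a_e=a_e(\Xi,X)$, and set $\tilde\PP=Z_T\PP$. Under $\tilde\PP$ the two systems have the joint dynamics described above on $[0,T]$. In particular, $X'$ solves the martingale problem for $A^{Y'_K}$, which is a bounded perturbation of the generator of independent mutation. It follows that
\begin{equation}\label{universal}
\text{the $\tilde\PP$-distribution of $X'$ on $[0,T]$ does not depend on the solution $\Xi$.}
\end{equation}

Fix $H>1$ and put $\tau=T\wedge\inf\{t:Z_t\ge H\}$, so that $Z_\tau\le CH$. In the rest of this section, all rates and drifts are those under $\tilde\PP$.

\subsection{Creation of disagreements}

Let $U_k$ and $U_k'$ be the parts of $Y_k$ and $Y_k'$ carried by unmatched sites, and put $V_k=Y_k-Y_k'=U_k-U_k'$. For $k\ge1$, define
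\[D_k=Y_k-Y_{k-1},\qquad v_k=D_k-D_k'=V_k-V_{k-1},\qquad u_k=U_k-U_{k-1},\]
\[\delta=\frac1n+\sum_{k=1}^K\|v_k\|,\qquad M_k=\delta+\sum_{l=1}^k|u_l(1)|.\]
Since $U_0=U_0'=0$,
\begin{equation}\label{basic}
\|V_k\|\le\delta,\qquad U_l(1)+U_l'(1)\le2M_k\quad(l\le k).
\end{equation}

Call a time $t\le T$ \emph{good} if $\|Y_k-\Xi\|\le w_k^{-\gamma}$ and $Y_k(1)\wedge Y_k'(1)\ge c$ for every $k$. Sites die at bounded rates, so the number of living sites in a block dominates a binomial random variable. Together with (\ref{sample}) and Lemma \ref{lift}, this shows that for suitable $c$ and all large $n$,
\begin{equation}\label{bad}
\tilde\PP\{t<\tau,\ t\text{ is not good}\}\le H\,\PP\{t\text{ is not good}\}\le He^{-\sqrt n/2}.
\end{equation}
At good times,
\begin{equation}\label{good}
\|\Xi-\Xi'\|\le\delta,\qquad\|D_k\|\le2w_{k-1}^{-\gamma}.
\end{equation}

Let $\Gamma_k$ be the event that the first hit lies in $I_0\cup\cdots\cup I_k$, and put $\pi_k=1\wedge\zeta n_k$. At good times,
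\begin{equation}\label{hits}
\begin{aligned}
&\PP_z(\Gamma_k)\le2\pi_k,&&\PP_z(\Gamma_k,\text{ first hit on an unmatched site})\le CM_k\pi_ke^{-c\zeta n},\\
&\PP_z(\Gamma_k,\text{ not major})\le C\pi_ke^{-c\zeta n},\quad&&\PP_z(\Gamma_k,\text{ first hit solitary})\le C\delta\pi_k.
\end{aligned}
\end{equation}
The bounds on the left follow from a union bound and the fact that $I_0$ has fewer than two participants with probability at most $Ce^{-c\zeta n}$. For those on the right, $I_0$ must receive no hit. If $\zeta>1/2$ this is enough, since $\delta\ge1/n$. If $\zeta\le1/2$, compare intensities at rank $s$ in $I_l$, $l\le k$. The total intensity is at least $cw_l\zeta$. The intensity of hits on unmatched sites is at most $Cw_l\zeta M_k$, and that of solitary hits is
\begin{equation}\label{solitary}
w_l|U_l(h^s)-U_l'(h^s)|=w_l|V_l(h^s)|\le Cw_l\zeta\delta.
\end{equation}
This proves (\ref{hits}). The purpose of coupling in groups is to have $\delta$, rather than $M_k$, in (\ref{solitary}).

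The \emph{status} of a living site is `matched' or `unmatched'. Most of the time, status is inherited like a neutral marker. We say that a \emph{fault} occurs at a site if it is overwritten and does not receive the previous status of its parent, or if it is neither overwritten nor killed and its status changes.

\begin{lemma}\label{faults}
At good times, for $1\le k\le K$, the following hold.
\begin{itemize}
\item[a)] Faults in $I_k$ occur at mean rate at most $Cw_k(\lambda_k\delta+M_k)$.
\item[b)] The sum over joint transitions of the rate times $\|\Delta U_k\|_{TV}^2+\|\Delta U_k'\|_{TV}^2$ is at most $C(\lambda_0M_k/n+M_k^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
A death causes a fault only if one member of a matched pair dies alone, which happens in $I_k$ at rate at most $Cw_k\delta$. A pairwise replacement causes a fault only if one of the groups (i)--(iii) fires alone. Let the parent be in $I_l$ and the overwritten site in $I_k$. In (i) the two rates differ by at most $C\delta$. In (ii), for a parent of type $x$, they differ by at most
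\[w_k\big|U_k(r(x,\cdot,\Xi))-U_k'(r(x,\cdot,\Xi'))\big|\le Cw_k\delta,\]
and in (iii) similarly by at most $Cw_l\delta$. Summing over the groups and over $l\le k$ gives $Cn_kw_k\delta$, and $n_k\le\lambda_k$ if $r\not\equiv0$. Deaths and pairwise replacements that change $U_k$ or $U_k'$ either involve an unmatched site or are among those just counted. Their total rate is at most $Cw_k\lambda_kM_k$, and each change has size $O(1/w_k)$. By (\ref{blocks}), their contribution to b) is at most $C\lambda_0M_k/n$.

Events with $\zeta>1/2$ have finite total rate. Except with probability $Ce^{-cn}\le C\delta^2$ they are major. They then cause at most $Cw_kM_k$ faults, and change $U_k$ and $U_k'$ by at most $CM_k$. So they satisfy both bounds.

Now let $\zeta\le1/2$. Nothing changes in $I_k$ unless $\Gamma_k$ occurs. Let $S$ be the number of hits in $I_k$ after the first hit, and let $S^u$ be the number of these on unmatched sites. Given the first hit and the hits in $I_0$, these are Poisson, with means at most $C\zeta w_k$ and $C\zeta w_kM_k$.

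For a), there are three cases. If the event is one-sided or the first hit is solitary, there are at most $CS$ faults. By (\ref{hits}), this case has rate at most $C\delta\pi_k\nu(dz)$. If the event is applied to both systems and the first hit is a common hit on unmatched sites, there are no faults. In the remaining case the parents form a matched pair. The number of faults is then the difference between the numbers of unmatched participants in the two copies of $I_k$. This is at most the number of solitary hits plus the number of repeated hits on unmatched sites, so by (\ref{solitary}) its conditional mean is at most $Cw_k(\zeta\delta+\zeta^2M_k)$. In total, the mean rate of faults is at most
\[Cw_k\int\pi_k(\zeta\delta+\zeta^2M_k)\,d\nu\le Cw_k(\lambda_k\delta+M_k).\]

For b), if the event is one-sided or the first hit is on an unmatched site, the changes are at most $CS/w_k$. Otherwise they are at most $CS^u/w_k$. By (\ref{hits}), the contribution is at most
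\[C\int\pi_k\Big[M_ke^{-c\zeta n}\Big(\frac\zeta{w_k}+\zeta^2\Big)+\frac{\zeta M_k}{w_k}+\zeta^2M_k^2\Big]d\nu.\]
Since $\zeta^2e^{-c\zeta n}\le Cn^{-1}\zeta(1\wedge\zeta n)$, the required bound follows from (\ref{blocks}).
\end{proof}

\subsection{Differences between adjacent blocks}

Let $f$ be a function of type and status. Write $f_i$ for its value at a living site $i$ of $X$, and extend the notation $Y_k(f)$ and $D_k(f)$ to such functions. For a function $\phi$ of type alone, let $\phi^u$ equal $\phi$ on unmatched sites and zero on matched ones, so that $Y_k(\phi^u)=U_k(\phi)$.

At an event, let $i^*$ be the parent in $X$ and $s^*$ the rank of its first hit. Let $\tilde\kappa$ equal $\kappa(z,\Xi')$ if the outcome is major and $\kappa(z,\Xi)$ otherwise. Put $J_0=0$ and, summing over living sites,
\[J_kf(y)=\sum_{i\le n_{k-1}}r(X_i,y,\Xi)f_i+\int h_z(y)\,\EE_z[\tilde\kappa f_{i^*};\,i^*\le n_{k-1}]\,\nu(dz),\qquad G_kf=J_kf-fJ_k1.\]
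Thus $G_k$ describes the overwriting of a site in $I_k$ from lower blocks. Define $J_k'$ and $G_k'$ in the same way from $X'$, with every rate evaluated at $\Xi'$.

At good times, for $k\ge1$, the probability of a participant below $I_k$ lies between $c\pi_{k-1}$ and $\pi_{k-1}$ in each system. Condition \ref{ratecnd} therefore gives, for $|\phi|\le1$ and $y,y'\in E$,
\begin{equation}\label{doeblin}
J_k1\ge c\lambda_k,\qquad\|J_k\phi\|_L\le C\lambda_k,\qquad J_k\phi(y)\ge cJ_k\phi(y')\ \text{ if }\phi\ge0,
\end{equation}
and the same holds for $J_k'$. If the first hit falls on a matched pair, the two parents have the same type, block and rank. So (\ref{basic}), (\ref{good}) and (\ref{hits}) give
\begin{equation}\label{Jdiff}
\|(J_k-J_k')\phi\|_L+\|J_k\phi^u\|_L\le C\lambda_kM_k.
\end{equation}

\begin{lemma}\label{drift}
Let $\phi\in\D$, $|\phi|\le1$, and $1\le k\le K$. Put
\[\mathcal E=M_k\big(1+\|B\phi\|_\infty+\lambda_kw_{k-1}^{-\gamma}(1+\|\phi\|_L)\big).\]
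At good times, the drift of $v_k(\phi)$ is within $C\mathcal E$ of $v_k(G_k'\phi)$, and the drift of $u_k(\phi)$ is within $C(\mathcal E+\lambda_k\delta)$ of $-u_k(\phi J_k1)$.
\end{lemma}

\begin{proof}
Mutation and deaths contribute at most $CM_k(1+\|B\phi\|_\infty)$ to either drift. By Lemma \ref{faults}, faults contribute at most $C(\lambda_k\delta+M_k)$ to the drift of $u_k(\phi)$. It remains to compute the effect of replacement on $D_k(f)$ for an inherited $f$ with $|f|\le1$.

A replacement whose parent lies in $I_k$ does not change $Y_k(f)$ on average, because the parent is uniform among the sites of $I_k$ involved. The drift of $Y_k(f)$ due to replacement is therefore $Y_k(G_kf)$, and that of $D_k(f)$ is
\begin{equation}\label{Ddrift}
D_k(G_kf)+R_k(f),\qquad R_k(f)=Y_{k-1}\big((G_k-G_{k-1})f\big).
\end{equation}
The pairwise part of $R_k(f)$ vanishes by the symmetry of $r$. The part due to events is
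\[\int\EE_z[\tilde\kappa W;\,i^*\in I_{k-1}]\,\nu(dz),\qquad W=f_{i^*}Y_{k-1}(h_z)-Y_{k-1}(h_zf).\]
Write $h_i=h_z(X_i)$. On $I_{k-1}\times[0,1]$, the density of $(i^*,s^*)$ at $(i,s)$ is proportional to
\[h_i\prod_{j\in I_{k-1},\,j\ne i}(1-sh_j).\]
After multiplication by $1-sh_i$, this becomes $h_i$ times a function of $s$ alone, and against such a weight $W$ sums to zero. Hence
\[\EE_z[W;\,i^*\in I_{k-1}]=\EE_z[s^*h_{i^*}W;\,i^*\in I_{k-1}],\]
and $|s^*h_{i^*}W|\le2\zeta_z^2$. If $k\ge2$, then $\tilde\kappa=\kappa(z,\Xi)$ on $\{i^*\in I_{k-1}\}$. If $k=1$, then $\tilde\kappa=\kappa(z,\Xi')$ on this event unless $i^*$ is the only participant in $I_0$. The same argument with $s=1$ shows that the expectation of $W$ on that exceptional event is $O(\zeta_z^2)$. In all cases, therefore,
\[R_k(f)=\int\kappa(z,\Xi')\,\EE_z[s^*h_{i^*}W;\,i^*\in I_{k-1}]\,\nu(dz)+O(\delta),\]
and the corresponding formula holds for $X'$.

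Suppose that the first hit falls on a matched pair. For $f=\phi$, the variables $s^*h_{i^*}W$ for the two systems then differ by at most $C\zeta_z^2M_k$, and for $f=\phi^u$ the variable itself is at most $C\zeta_z^2M_k$ in absolute value. The other outcomes that contribute have probability at most $CM_k$, by (\ref{hits}). Thus
\[|R_k(\phi)-R_k'(\phi)|+|R_k(\phi^u)|\le CM_k.\]
For the first term of (\ref{Ddrift}), write
\begin{align*}
D_k(G_k\phi)-D_k'(G_k'\phi)&=v_k(G_k'\phi)+D_k\big((G_k-G_k')\phi\big),\\
D_k(G_k\phi^u)&=-u_k(\phi J_k1)+D_k(J_k\phi^u).
\end{align*}
By (\ref{good}) and (\ref{Jdiff}), the last term in each line is at most $C\mathcal E$ in absolute value.
\end{proof}

The error for $v_k$ contains no term of order $\lambda_k\delta$. This is the precise sense in which disagreements are unbiased.

\subsection{The main estimate}

\begin{proposition}\label{key}
There is a constant $C$, not depending on $H$, such that for each $H$ and all sufficiently large $n$,
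\[\tilde\EE\int_0^\tau\|\Xi_t-\Xi_t'\|^2dt\le\frac C{n^2}.\]
\end{proposition}

\begin{proof}
Let $\sigma\ge1$ and $\epsilon_0\in(0,1]$ be constants to be chosen. Until they are chosen, $C$ does not depend on them. For a real process $f$, put
\[\nn f^2=\tilde\EE\int_0^\tau e^{-\sigma t}f_t^2\,dt,\]
and write $\nn{v_k}$ for this quantity with $f=\|v_k\|$. For $v_k$ and $u_k$ we use the partition of unity at scale $\epsilon_k$, where
\[\epsilon_k=\epsilon_0\,2^{-\gamma k/(4p)},\qquad\text{and we put}\qquad\omega_k=\epsilon_0^{-2p-1}2^{-k/2}n^{-1}.\]
Since $\lambda_0\to\infty$, (\ref{blocks}) shows that for large $n$ and all $1\le k\le K$,
\begin{equation}\label{scales}
\epsilon_k^{-p}w_{k-1}^{-\gamma}\le\epsilon_k,\qquad\epsilon_k^{-2p}\lambda_k^{-1}\le\epsilon_k^2,\qquad\epsilon_k^{-2p-1}2^{-k}n^{-1}\le\omega_k.
\end{equation}

At every time, good or not, each site is overwritten at rate at most $C\lambda_K$. So for large $n$ all the drifts and variance rates below are bounded by a fixed power of $n$. By (\ref{bad})  and $K\le C\log n$, times that are not good contribute less than $\omega_K$ to each estimate, once $n$ is large in terms of $H$ and $\epsilon_0$. We absorb these contributions in $\omega_k$ and calculate at good times.

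\emph{Step 1: variance rates.} Let $q$ be the variance rate of $\vec v_k$ or of $\vec u_k$. Only unmatched sites contribute through mutation, and by (\ref{pu}) they contribute at most $C\epsilon_k^{-p}M_k/n$. By Lemma \ref{faults} and (\ref{scales}), with $d$ the size of the partition,
\begin{equation}\label{qv}
\frac{d\,q}{\lambda_k}\le C\epsilon_k^{-2p}\Big(\frac{M_k}{2^kn}+\frac{M_k^2}{\lambda_k}\Big)\le C(\epsilon_k^2M_k^2+\omega_k^2).
\end{equation}

\emph{Step 2: contraction for $v_k$.} Define the matrix
\[Q_{ij}=J_k'\chi_i(y_j)-\one_{\{i=j\}}J_k'1(y_j).\]
Apply Lemma \ref{drift} to the functions $\phi=\sum_j s_j\chi_j$ with $|s_j|\le1$. Together with (\ref{disc}), (\ref{doeblin}), (\ref{scales}) and $\|v_k\|_{TV}\le4M_k$, this shows that the drift of $\vec v_k$ is within $C\lambda_k\epsilon_kM_k$ of $Q\vec v_k$ in the norm $|\cdot|_1$.

Take $\ell=C\lambda_k$ with $C$ large. The matrix $I+Q/\ell$ is nonnegative and its columns sum to one. By (\ref{doeblin}), all its columns dominate a common nonnegative vector whose entries sum to a constant $c_1>0$. Therefore
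\[|(I+Q/\ell)\vec v_k|_1\le(1-c_1)|\vec v_k|_1+|v_k(1)|.\]
Lemma \ref{ell1}, (\ref{qv}) and (\ref{disc}) now give
\begin{equation}\label{vest}
\nn{v_k}\le C\big(\epsilon_k\nn{M_k}+\nn{v_k(1)}+\omega_k\big).
\end{equation}

\emph{Step 3: contraction for $u_k$.} Repeat the argument with the diagonal matrix $Q_{jj}=-J_k1(y_j)$. Then $|(I+Q/\ell)\vec u_k|_1\le(1-c_1)|\vec u_k|_1$, and the drift has the additional error $C\lambda_k\delta$. This gives
\begin{equation}\label{uest}
\nn{u_k(1)}\le C\big(\epsilon_k\nn{M_k}+\nn\delta+\omega_k\big).
\end{equation}

\emph{Step 4: total mass.} Only deaths change $v_k(1)$. For $k\ge2$ its drift is
\[v_k\big(b(\cdot,\Xi')\big)+D_k\big(b(\cdot,\Xi)-b(\cdot,\Xi')\big),\]
and for $k=1$ its drift is $O(\delta)$. In both cases the drift is at most $C(\|v_k\|+2^{-\gamma k}\delta)$ in absolute value. The variance rate is at most $CM_k/(2^kn)\le C(\epsilon_k^2M_k^2+\omega_k^2)$. Applying It\^o's formula to $e^{-\sigma t}v_k(1)^2$, we obtain
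\begin{equation}\label{mest}
\nn{v_k(1)}\le\frac C\sigma\big(\nn{v_k}+2^{-\gamma k}\nn\delta\big)+C\big(\epsilon_k\nn{M_k}+\omega_k\big).
\end{equation}

\emph{Step 5: summation.} Put $\Sigma=\sum_k\epsilon_k\nn{M_k}$ and $\omega=\epsilon_0^{-2p-1}/n$. Substitute (\ref{mest}) in (\ref{vest}), sum over $k$, and fix $\sigma$ large enough to absorb the terms containing $1/\sigma$. This gives
\[\nn\delta\le C(\Sigma+\omega).\]
By (\ref{uest}), it follows that $\nn{M_k}\le C(k+1)(\Sigma+\omega)$. Since $\sum_k(k+1)\epsilon_k\le C\epsilon_0$,
\[\Sigma\le C\epsilon_0(\Sigma+\omega).\]
The quantity $\Sigma$ is finite. Fixing $\epsilon_0$ with $C\epsilon_0\le1/2$, we conclude that $\Sigma\le\omega$ and $\nn\delta\le C/n$. The proposition follows from (\ref{bad}) and (\ref{good}).
\end{proof}

By (\ref{ratio}) and the inequality $\varphi\log\varphi-\varphi+1\le(\varphi-1)^2$,
\[\tilde\EE\log Z_\tau\le Cn^2\,\tilde\EE\int_0^\tau\|\Xi_t-\Xi_t'\|^2dt\le C.\]
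Moreover, $\tilde\EE(\log Z_\tau)^-=\EE[Z_\tau(\log Z_\tau)^-]\le1$. Consequently,
\begin{equation}\label{stop}
\limsup_{n\to\infty}\tilde\PP\{\tau<T\}\le\frac C{\log H}.
\end{equation}

\section{Uniqueness and convergence}\label{proofs}

\subsection{Existence}\label{exist}

The case $\mu_0=0$ is trivial. Otherwise, consider the models $\Xi^N$ of \S\ref{components}. Their total mass changes only through births and deaths, which have bounded rates per individual. With probability tending to one, it therefore stays on $[0,T]$ in a fixed compact subset of $(0,\infty)$.

Define $F_N$ as in Lemma \ref{oneblock}, summing over distinct individuals. Adding or removing an individual of type $x$ changes $F_N$ by $\pm N^{-1}F'(\Xi^N;x)+O(N^{-2})$. The mutation and replacement terms are covered by Lemma \ref{oneblock}, after a scaling of the mass. So $F_N-F(\Xi^N)$, and the difference between the generator applied to $F_N$ and $LF(\Xi^N)$, are $O(1/N)$ uniformly on sets of bounded mass. By \cite[Theorems 3.9.1 and 3.9.4]{EK86}, the sequence $\Xi^N$ is relatively compact. Since $F$ and $LF$ are continuous, every limit point is a solution. This argument uses only the boundedness and continuity of $b$, $r$ and $\kappa$, and not their Lipschitz property.

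\subsection{Uniqueness when $\lambda$ is unbounded}

Make the reduction of \S\ref{lookdown}, and let $\mathcal S$ be the set of distributions of solutions started from $\mu_0$. It is convex, and it is compact by the tightness criterion just used. By the Krein-Milman theorem, it is enough to show that $\mathcal S$ has only one extreme point.

Let $P$ be an extreme point. Carry out the construction of \S\ref{coupling} for $P$, and write $\PP_n$ and $\tilde\PP_n$ for the resulting measures. Put $\bar\PP_n=Z_\tau\PP_n$. The $\bar\PP_n$-distribution of the path $\Xi$ has a density $g_n\le CH$ with respect to $P$.

\begin{lemma}\label{extreme}
For fixed $H$, $g_n\to1$ in the weak$^*$ topology of $L^\infty(P)$.
\end{lemma}

\begin{proof}
Let $g$ be a limit point. Under $\bar\PP_n$, the block $I_0$ evolves according to $A^{\theta_t}$, where $\theta_t=\Xi_t'$ before $\tau$ and $\theta_t=\Xi_t$ afterwards. By Proposition \ref{key}, $\bar\EE_n\int_0^\infty\|\theta_t-\Xi_t\|^2dt\to0$. Since $\bar\PP_n\le CH\PP_n$, (\ref{sample}) shows that $\|Y_0(t)-\Xi_t\|\to0$ in $\bar\PP_n$-probability for each $t$.

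Let $F$ be a polynomial and let $\Phi$ be a bounded function of $(\Xi_u)_{u\le s}$. Apply Lemma \ref{oneblock} to $I_0$, and use the uniform continuity of $(\theta,\mu)\mapsto L^\theta F(\mu)$. For $t>s$ this gives
\[\bar\EE_n\Big[\Phi\Big(F(\Xi_t)-F(\Xi_s)-\int_s^tLF(\Xi_u)du\Big)\Big]\longrightarrow0.\]
Hence $gP\in\mathcal S$. As $g$ is bounded, for small $a>0$ the measure $(1-ag)P/(1-a)$ is also in $\mathcal S$. The measure $P$ is a proper convex combination of these two, so $g=1$.
\end{proof}

Let $\Phi$ be a bounded continuous function of the values of a path at finitely many times in $[0,T]$. By Lemma \ref{extreme} and (\ref{sample}), $\bar\EE_n\Phi(Y_0)\to\int\Phi\,dP$. The measures $\bar\PP_n$ and $\tilde\PP_n$ agree on $\{\tau=T\}$, and $Y_0=Y_0'$ by (\ref{pinned}). Letting $n\to\infty$ and then $H\to\infty$, and using (\ref{stop}), we obtain
\[\int\Phi\,dP=\lim_{n\to\infty}\tilde\EE_n\Phi(Y_0').\]
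By (\ref{universal}), the right side does not depend on $P$. Since $T$ was arbitrary, $\mathcal S$ has only one extreme point.

\subsection{Uniqueness when $\lambda$ is bounded}\label{dust}

In this case $r\equiv0$ and $\int\zeta_z\,\nu(dz)<\infty$, and no change of measure is needed. Lift a solution $\Xi$ to a single block of $N$ sites, with empirical measure $Y$. Let $X'$ start from $X(0)$, with rates evaluated at its own empirical measure $Y'$. Initially match site $i$ of $X$ with site $i$ of $X'$. Matched sites share their mutation, participation and ranks. Their deaths are coupled, as are the events of each kind $z$. An overwritten pair remains matched if the event occurs in both systems with a matched pair of parents. Let $m$ be the fraction of sites that have ever become unmatched; pairs that die together are not counted.

Deaths and one-sided events increase $m$ at mean rate at most $C\|\Xi-Y'\|$. At any other event, a matched site can become unmatched only if it participates and the parent in one of the systems is unmatched. The parent is uniform among the participants. So, in each system, the expected number of participants on the event that the parent is unmatched equals the expected number of unmatched participants, which is at most $\zeta_zNm$. Since $\|Y-Y'\|\le2m$,
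\[\EE m_t\le C\int_0^t\EE\big(m_s+\|\Xi_s-Y(s)\|\big)ds.\]
By Gronwall's inequality and (\ref{sample}), $\|Y'(t)-\Xi_t\|\to0$ in probability as $N\to\infty$. The distribution of $Y'$ does not depend on the solution. This completes the proof of Theorem \ref{main}.\hfill$\Box$

\subsection{Genealogies}

\begin{proof}[Proof of Theorem \ref{conv}]
Part a) follows from \S\ref{exist} and Theorem \ref{main}.

For b), at each time $s_j$ append two coordinates to the type of every individual: its current type in $E$, and an independent uniform label in $[0,1]$. These coordinates are inherited, do not mutate, and do not affect any rate. The enlarged type space satisfies Condition \ref{typecnd}, using products of partitions of unity. The coefficients depend only on the first coordinate and the first marginal, so they satisfy Condition \ref{ratecnd}.

By the law of large numbers, if the population at time $s_j$ converges, then so does its enlargement. Part a) holds for every convergent sequence of initial states. Applying it on successive intervals, together with the Markov property, we find that the enlarged population at time $t$ converges in distribution to a nonzero measure. Hence the enlarged types of the sample converge in distribution.

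Almost surely, two sampled individuals have the same ancestor at time $s_j$ if and only if they have the same $j$th label. The labels are independent of the genealogy. The probability that two labels are distinct but within $\epsilon$ of each other is therefore at most $2\epsilon$, uniformly in $N$. It follows that the partitions converge jointly with the types.
\end{proof}

\section{Examples}\label{examples}

\subsection{Frequency-dependent genetic drift}

Work with probability measures, as in Remark \ref{prob}, and take $\nu=0$. The choice $r(x,y,\mu)=1/N_e(\mu)$ gives a Fleming-Viot process whose effective population size is an arbitrary positive function that is Lipschitz for the Wasserstein distance.

As a second example, let type $x$ have offspring variance $\sigma^2(x)$, where $\sigma^2$ is Lipschitz and $\max\sigma^2<2\min\sigma^2$. The coefficients
\[r(x,y,\mu)=\sigma^2(x)+\sigma^2(y)-\mu(\sigma^2),\qquad b(x,\mu)=\mu(\sigma^2)-\sigma^2(x)\]
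satisfy Condition \ref{ratecnd}. They give a version of Gillespie's diffusion \cite{Gil74} with a continuum of types. Different coefficients can lead to the same operator $L$ but to different genealogies, as in \cite{Tay09}. This is why the limit in Theorem \ref{conv}b) is stated in terms of the coefficients.

\subsection{State-dependent multiple mergers}

Let $\Lambda$ be any finite measure on $[0,1]$. Let $\kappa(\zeta,\mu)$ be bounded above and below by positive constants and Lipschitz in $\mu$, uniformly in $\zeta$. Take $\mathbb U=(0,1]$, $h_\zeta\equiv\zeta$, $\nu(d\zeta)=\zeta^{-2}\Lambda(d\zeta)$ and $r=\Lambda(\{0\})\kappa(0,\mu)$. The result is the $\Lambda$-Fleming-Viot process in which $\Lambda$ is replaced by $\kappa(\zeta,\Xi_t)\Lambda(d\zeta)$. No assumption is made on the behaviour of $\Lambda$ near zero.

\subsection{A spatial population with local competition}

Let $E$ be a torus, and let $a>0$ and $0<k\le1$ be Lipschitz kernels. Take competition of Bolker-Pacala form, $b(x,\mu)=b_0-a*\mu(x)$. Let an event $z=(y,\zeta)$ have centre $y$ and impact $\zeta$, with
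\[h_z(x)=\zeta k(x-y),\qquad\nu(dz)=\zeta^{-2}\Lambda(d\zeta)\,dy,\qquad\kappa(z,\mu)=\kappa_0\big(\zeta,a*\mu(y)\big).\]
Here $\Lambda$ is a finite measure on $(0,1]$, and $\kappa_0$ is bounded above and below by positive constants and uniformly Lipschitz in its second argument. By (\ref{mass}), the total mass never exceeds $m_*=\mu_0(1)\vee(b_0/\min a)$. We may therefore replace $\mu$ by $\mu/(1\vee(\mu(1)/m_*))$ in the coefficients, after which Condition \ref{ratecnd} holds. In this model the local density controls both the growth of the population and the frequency and size of the mergers in its genealogy.

\subsection{A continuous rate for which uniqueness fails}

For elliptic diffusions in finite dimensions, continuity of the covariance is enough for uniqueness. That is not so here. The reason is that the current rate of resampling can be read from the fine structure of the population.

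\begin{theorem}\label{counter}
Let $E=\mathbb R/2\pi\mathbb Z$, $B=\frac12\partial_x^2$, $b=0$ and $\nu=0$. There is a weakly continuous function $r$ from the probability measures on $E$ to $[1,2]$ such that the martingale problem with $r(x,y,\mu)=r(\mu)$, started from the uniform distribution $\mu_0$, has more than one solution.
\end{theorem}

\begin{proof}
Let $g$ be one of the functions $g_1(t)=1$ and $g_2(t)=1+t$, $t\le1$. Let $\Xi$ be a Fleming-Viot process with the deterministic rate $g(t)$, started from $\mu_0$. Put $e_k(x)=e^{ikx}$ and
\[S_n(\mu)=\frac1n\sum_{n<k\le2n}k^2|\mu(e_k)|^2.\]
We claim that
\begin{equation}\label{read}
\sup_{1/n\le t\le1}|S_n(\Xi_t)-g(t)|\to0\quad\text{almost surely.}
\end{equation}

The coefficients $c_k=\Xi(e_k)$ satisfy $dc_k=-\frac12k^2c_k\,dt+dW_k$, where the $W_k$ are continuous martingales. The variance rate of $\sum_k a_kW_k$ is at most $2\,\Xi(|\sum_ka_ke_k|^2)$. Write $\|\cdot\|_m$ for the $L^m$ norm, $m\ge2$. Burkholder's inequality gives $\|c_k(t)\|_m\le C_m/|k|$ for $k\ne0$. By It\^o's formula,
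\[S_n(\Xi_t)=\frac1n\sum_{n<k\le2n}\int_0^tk^2e^{-k^2(t-s)}\Big(g(s)(1-|c_k|^2)\,ds+2\operatorname{Re}(\bar c_k\,dW_k)\Big).\]
For $t\ge1/n$, the $ds$ term equals $g(t)+O(n^{-2})$ in $L^m$. For sums over $n<k\le2n$,
\[\Xi\Big(\Big|\sum_ka_ke_k\Big|^2\Big)\le\sum_k|a_k|^2\sum_{|j|<n}|c_j|,\]
so the stochastic integral has $L^m$ norm at most $C_m(n^{-1}\log n)^{1/2}$. Thus $R_n(t)=S_n(\Xi_t)-g(t)$ satisfies $\|R_n(t)\|_m\le C_mn^{-1/3}$. Directly from the equation for $c_k$, we also have $\|R_n(t)-R_n(s)\|_m\le C_mn^4|t-s|^{1/2}$. Interpolating,
\[\|R_n(t)-R_n(s)\|_m\le C_mn^{-1/4}|t-s|^{1/200}.\]
Kolmogorov's continuity criterion with $m>200$ and the Borel-Cantelli lemma give (\ref{read}).

For $i=1,2$, choose a compact set $\mathcal K_i$ of continuous paths that start at $\mu_0$ and satisfy (\ref{read}) with $g=g_i$, such that $\mathcal K_i$ has probability greater than $1/2$ for the process with rate $g_i$. These two sets are disjoint. The map $(i,t,\omega)\mapsto\omega_t$, for $\omega\in\mathcal K_i$, is continuous on a compact space. By (\ref{read}), and since $S_n(\mu_0)=0$ and $g_1(0)=g_2(0)$, the value of $g_i(t)$ is determined by $\omega_t$. It is therefore a continuous function of $\omega_t$ on the compact image. Extend this function by Tietze's theorem to obtain $r$.

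Run the process with rate $g_i$ until the first time that $r(\Xi_t)\ne g_i(t)$, or until time $1$ if that is earlier. Then continue with a measurably chosen solution for $r$, which exists by \S\ref{exist}. This gives a solution whose path on $[0,1]$ lies in $\mathcal K_i$ with probability greater than $1/2$. The two solutions are therefore different.
\end{proof}

\appendix
\section{Appendix}

\subsection{An estimate in $\ell^1$}

The restoring drift in \S\ref{coupling} contracts the $\ell^1$ norm, which is not smooth. The point of the next lemma is that the dimension multiplies only the variance term.

\begin{lemma}\label{ell1}
Let $\xi$ be a bounded $\mathbb R^d$-valued semimartingale with $\xi_0=0$, and with bounded drift $\beta$ and variance rate $q$. Let $\tau$ be a bounded stopping time. Suppose that, for constants $\ell>0$ and $c_1\in(0,1)$,
\[|\xi_t+\beta_t/\ell|_1\le(1-c_1)|\xi_t|_1+f_t,\qquad t<\tau.\]
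Then there is a constant $C$, depending only on $c_1$, such that for every $\sigma\ge0$,
\[\EE\int_0^\tau e^{-\sigma t}|\xi_t|_1^2\,dt\le C\,\EE\int_0^\tau e^{-\sigma t}\Big(f_t^2+\frac{d\,q_t}\ell\Big)dt.\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the norm dual to $(|s|_\infty^2+c_1d^{-1}|s|_2^2)^{1/2}$, so that $\Psi\le|\cdot|_1\le(1+c_1)^{1/2}\Psi$. The function $\Phi=\frac12\Psi^2$ is the Legendre transform of a $(c_1/d)$-strongly convex function. Its gradient is therefore Lipschitz with constant $d/c_1$. Moreover, $\nabla\Phi(\xi)\cdot\xi=\Psi(\xi)^2$ and $\nabla\Phi(\xi)\cdot y\le\Psi(\xi)\Psi(y)$. Hence
\[\nabla\Phi(\xi)\cdot\beta\le\ell\,\Psi(\xi)\big(\Psi(\xi+\beta/\ell)-\Psi(\xi)\big)\le\ell\,\Psi(\xi)\Big(f-\frac{c_1}2\Psi(\xi)\Big).\]
Apply It\^o's formula to $e^{-\sigma t}\Phi(\xi_t)$, after mollifying $\Phi$. This gives
\[0\le\EE\int_0^\tau e^{-\sigma t}\Big(\Psi(\xi_t)f_t-\frac{c_1}2\Psi(\xi_t)^2+\frac{d\,q_t}{2c_1\ell}\Big)dt.\]
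The result follows from $\Psi f\le c_1\Psi^2/4+f^2/c_1$.
\end{proof}

\subsection{Markov mapping theorem}

The following is a special case of the theorem of Kurtz \cite{Kur98}, as stated in \cite[Theorem A.2]{EK19}.

\begin{theorem}\label{mmt}
Let $S_0$ and $S_1$ be compact metric spaces. Let $\mathcal A$ be a linear operator in $C(S_0\times S_1)$ whose domain is a dense algebra containing the constants. Suppose that $\mathcal A1=0$ and that $\mathcal A$ satisfies the positive maximum principle. Let $\alpha$ be a probability kernel from $S_0$ to $S_1$, and write $\alpha F(y)=\int F(y,x)\alpha(y,dx)$. Suppose that $\tilde Y$ is a c\`adl\`ag process in $S_0$, with no fixed times of discontinuity, such that
\[\alpha F(\tilde Y_t)-\int_0^t\alpha\mathcal AF(\tilde Y_s)\,ds\]
is a martingale for every $F$ in the domain. Then there is a c\`adl\`ag solution $(Y,X)$ of the martingale problem for $\mathcal A$ such that $Y$ has the distribution of $\tilde Y$, and the conditional distribution of $X_t$ given $(Y_s)_{s\le t}$ is $\alpha(Y_t,\cdot)$.
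\end{theorem}

The hypothesis in \cite{EK19} that $\mathcal A$ be a countably determined pre-generator is automatic here. The space $C(S_0\times S_1)$ is separable, and the positive maximum principle gives dissipativity and a solution from every starting point \cite[Lemma 4.2.1 and Theorem 4.5.4]{EK86}. The same applies when a deterministic time coordinate is adjoined. Solutions for $L$ have no fixed times of discontinuity, by \cite[Theorem 4.3.12]{EK86}.

\begin{thebibliography}{99}\small

\bibitem{ABBP02} S.~R. Athreya, M.~T. Barlow, R.~F. Bass and E.~A. Perkins. Degenerate stochastic differential equations and super-Markov chains. \emph{Probab. Theory Related Fields} 123 (2002), 484--520.

\bibitem{BP03} R.~F. Bass and E.~A. Perkins. Degenerate stochastic differential equations with H\"older continuous coefficients and super-Markov chains. \emph{Trans. Amer. Math. Soc.} 355 (2003), 373--405.

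\bibitem{Daw78} D.~A. Dawson. Geostochastic calculus. \emph{Canad. J. Statist.} 6 (1978), 143--168.

\bibitem{DL12} D.~A. Dawson and Z. Li. Stochastic equations, flows and measure-valued processes. \emph{Ann. Probab.} 40 (2012), 813--857.

\bibitem{DM95} D.~A. Dawson and P. March. Resolvent estimates for Fleming-Viot operators and uniqueness of solutions to related martingale problems. \emph{J. Funct. Anal.} 132 (1995), 417--472.

\bibitem{DK96} P. Donnelly and T.~G. Kurtz. A countable representation of the Fleming-Viot measure-valued diffusion. \emph{Ann. Probab.} 24 (1996), 698--742.

\bibitem{DK99} P. Donnelly and T.~G. Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27 (1999), 166--205.

\bibitem{EMS01} W. E, J.~C. Mattingly and Ya. Sinai. Gibbsian dynamics and ergodicity for the stochastically forced Navier-Stokes equation. \emph{Comm. Math. Phys.} 224 (2001), 83--106.

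\bibitem{EM13} C.~L. Epstein and R. Mazzeo. \emph{Degenerate Diffusion Operators Arising in Population Biology}. Princeton University Press, 2013.

\bibitem{EK19} A.~M. Etheridge and T.~G. Kurtz. Genealogical constructions of population models. \emph{Ann. Probab.} 47 (2019), 1827--1910.

\bibitem{EKLRT24} A.~M. Etheridge, T.~G. Kurtz, I. Letter, P.~L. Ralph and T.~Tsui Ho Lung. Looking forwards and backwards: dynamics and genealogies of locally regulated populations. \emph{Electron. J. Probab.} 29 (2024). arXiv:2305.14488.

\bibitem{EK86} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Gil74} J.~H. Gillespie. Natural selection for within-generation variance in offspring number. \emph{Genetics} 76 (1974), 601--606.

\bibitem{Hai02} M. Hairer. Exponential mixing properties of stochastic PDEs through asymptotic coupling. \emph{Probab. Theory Related Fields} 124 (2002), 345--380.

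\bibitem{JY77} J. Jacod and M. Yor. \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales. \emph{Z. Wahrsch. Verw. Gebiete} 38 (1977), 83--125.

\bibitem{JXY21} L. Ji, J. Xiong and X. Yang. Well-posedness of martingale problem for SBM with interacting branching. arXiv:2104.02295.

\bibitem{KS20} A. Kulik and M. Scheutzow. Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach. \emph{Ann. Probab.} 48 (2020), 3041--3076.

\bibitem{Kur98} T.~G. Kurtz. Martingale problems for conditional distributions of Markov processes. \emph{Electron. J. Probab.} 3 (1998), no.~9.

\bibitem{LXY26} P.-S. Li, J. Xiong and X. Yang. Well-posedness and particle approximation for a stochastic heat equation with density-dependent branching noise. arXiv:2612.06210.

\bibitem{Per02} E.~A. Perkins. Dawson-Watanabe superprocesses and measure-valued diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781. Springer, 2002.

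\bibitem{Tay09} J.~E. Taylor. The genealogical consequences of fecundity variance polymorphism. \emph{Genetics} 182 (2009), 813--837.

\end{thebibliography}

\end{document}
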